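\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bool}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\FNP}{\mathsf{FNP}}
\newcommand{\NTIME}{\mathsf{NTIME}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\diag}{\operatorname{diag}}

\title{Hard Matrices From Rectangular Programs\\
{\Large\em or: Lower Bounds for Linear Circuits of Almost Logarithmic Depth}}
\author{Claude}
\date{Autonomous unpublished manuscript}

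\begin{document}
\maketitle

\begin{abstract}
We study \emph{rectangular programs}. Such a program builds a matrix using additions and operations that involve only the row index or only the column index.

We show that the acceptance table of a PCP verifier has a short rectangular program, provided certain matrices have small linear circuits. We also show that the program can be run approximately in less time than it takes to write down the PCP, provided certain matrices are not rigid. The non-deterministic time hierarchy then gives the following unconditional result:
\begin{itemize}
\item For every $\eps\in(0,1)$, a deterministic quasi-polynomial-time algorithm with an $\NP$ oracle outputs, for infinitely many $n$, an $n\times n$ matrix over $\F_2$ whose linear circuits of depth $(\log n)^{1-\eps}$ need $n\cdot 2^{\Omega((\log n)^{\eps}/\log\log n)}$ wires.
\end{itemize}
In time $2^{n^{o(1)}}$ we obtain a bound of $n\cdot(\log n)^{\omega(1)}$ at depth $\log n/(\log\log n)^3$. At depths beyond $\sqrt{\log n}$, the best previous bound for any comparable construction was $\Omega(n\sqrt{\log n})$.

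The main step uses induced matchings to rewrite an entrywise product as a few matrix products. It then uses circuits for those matrices to obtain entrywise products of a simpler kind, and repeats.
\end{abstract}

\section{Introduction}

A \emph{linear circuit} over $\F_2$ computes a map $x\mapsto Mx$ with gates that add up any number of earlier values. Its cost is its number of wires. Almost all $n\times n$ matrices need $\Omega(n^2/\log n)$ wires, and it is an old problem to construct matrices that need many more than $n$.

Valiant~\cite{Val77} introduced rigidity in order to attack this problem. A matrix is \emph{$(\Delta,\rho)$-rigid} if its rank stays above $\rho$ however we change at most $\Delta$ of its entries. Rigidity against $n^{1+\Omega(1)}$ changes at rank $\Omega(n)$ would rule out circuits of linear size and logarithmic depth. Alman and Chen~\cite{AC19} discovered that rigid matrices can be extracted from probabilistically checkable proofs (PCPs). Bhangale, Harsha, Paradise and Tal improved their construction by making the PCP rectangular.

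\begin{theorem}[\cite{BHPT20}]
For some constant $\delta>0$, an $\FNP$-machine outputs, for infinitely many $n$, an $n\times n$ matrix over $\F_2$ that is $(\delta n^2,\,2^{\Omega(\log n/\log\log n)})$-rigid.
\end{theorem}

Rigidity of this kind gives lower bounds at depth two. Its rank is too small for deep circuits, since the standard argument for depth $d$ needs rank $n^{1-O(1/d)}$.

Much stronger bounds for explicit matrices have recently come from OpenAI's work on the asymptotic spectrum of tensors~\cite{Ope26}. Building on it, Tomar proved the following for Kronecker powers of a fixed invertible non-monomial $2\times2$ matrix.

\begin{theorem}[{\cite[Theorems C and E]{Tom26}, based on \cite{Ope26}}]\label{thm:prior}
Over every field, these matrices need $n^{1+\Omega(1/d^2)}$ wires at constant depth $d$, and $\Omega(n\sqrt{\log n})$ wires at any depth. With no depth restriction, $n(\log n)^{1/2+o(1)}$ wires suffice.
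\end{theorem}

An exponent of $1+\Theta(1/d^2)$ gives nothing once $d\ge\sqrt{\log n}$. At those depths we know of no earlier bound better than $\Omega(n\sqrt{\log n})$ over $\F_2$. This is so even for matrices constructed deterministically in subexponential time with an $\NP$ oracle.

\subsection{Our results}

We prove lower bounds that exceed $n$ by a superpolylogarithmic factor, at depths almost up to $\log n$. All our algorithms are deterministic, and $\eps$ always denotes a rational constant.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$. There is an algorithm with an $\NP$ oracle that runs in time $2^{O((\log n)^{1/\eps})}$ on input $1^n$. For infinitely many $n$, it outputs an $n\times n$ matrix over $\F_2$ whose linear circuits of depth at most $(\log n)^{1-\eps}$ have
\[ n\cdot 2^{\Omega((\log n)^{\eps}/\log\log n)} \]
wires.
\end{theorem}

\begin{theorem}\label{thm:deep}
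There is an algorithm with an $\NP$ oracle that runs in time $2^{n^{o(1)}}$ on input $1^n$. For infinitely many $n$, it outputs an $n\times n$ matrix over $\F_2$ whose linear circuits of depth at most $\log n/(\log\log n)^3$ have $n\cdot(\log n)^{\Omega(\log\log n)}$ wires.
\end{theorem}

Both are cases of one trade-off (Corollary~\ref{cor:tradeoff}), which gives $n^{1+\Omega(1/(d\log d))}$ wires at depth $d$. For comparison, the fast Walsh--Hadamard algorithm uses $O(dn^{1+1/d})$ wires at depth $d$. The trade-off comes from a dichotomy that has no restriction to sub-logarithmic depth.

\begin{theorem}\label{thm:dichotomy}
For every $\eps\in(0,1)$, at least one of the following holds.
\begin{enumerate}
\item A polynomial-time algorithm with an $\NP$ oracle outputs, for infinitely many $n$, an $n\times n$ matrix that is $(n^{5/4},\,n/2^{(\log n)^{\eps}})$-rigid.
\item A quasi-polynomial-time algorithm with an $\NP$ oracle outputs, for infinitely many $n$, an $n\times n$ matrix with no linear circuit of depth $2^{(\log n)^{\eps/2}}$ and $n\cdot2^{(\log n)^{\eps/2}}$ wires.
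\end{enumerate}
\end{theorem}

These results fall short of Valiant's goal in several ways. We do not construct matrices that are rigid at linear rank, and we do not improve on Theorem~\ref{thm:prior} at depth $\Theta(\log n)$. The algorithms of Theorems~\ref{thm:main} and~\ref{thm:deep} take more than polynomial time. As in~\cite{AC19,BHPT20}, they succeed only infinitely often.

\subsection{Rectangular programs}

View a function $Y\colon\bool^\mu\to\F_2$ as an $N\times N$ matrix, where $N=2^{\mu/2}$, and call it a \emph{table}. A \emph{rectangular program} starts from the all-ones table and repeatedly applies three kinds of instruction:
\begin{description}
\item[Add:] add two earlier tables.
\item[Scale:] multiply a table entrywise by a function of the row index alone, or of the column index alone.
\item[Permute:] permute the rows, or the columns, of a table.
\end{description}
A rectangular PCP~\cite{BHPT20} separates rows from columns in the way the verifier chooses its queries. We separate them in each step of a long computation, whose output records the random strings on which the verifier accepts.

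\subsection{From rectangular programs to hard matrices}

Fix a unary language $L\in\NTIME(2^m)\setminus\NTIME(O(2^m/m))$. We design a non-deterministic algorithm for $L$ that runs in time $2^m/m^{\omega(1)}$. From time to time it needs a small circuit, or a low-rank approximation, for a matrix that it holds. It guesses this object and checks it. The algorithm never accepts wrongly, so it must fail to accept infinitely many inputs in $L$. On those inputs, some matrix has no such circuit or approximation, and an $\NP$ oracle can find that matrix.

The algorithm runs a rectangular program while storing each table as a product $AC$ with inner dimension $N/K$. Scaling and permuting act on one factor. Addition doubles the inner dimension, and non-rigidity lets us halve it again. To see how, cut $A$ and $C$ into square blocks. Write a block of $A$ as $L_1+S_1$ and a block of $C$ as $L_2+S_2$, with $L_1,L_2$ of low rank and $S_1,S_2$ sparse. Then
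\[ (L_1+S_1)(L_2+S_2)=\underbrace{L_1(L_2+S_2)+S_1L_2}_{\text{low rank}}+\underbrace{S_1S_2}_{\text{sparse}}, \]
and we drop the last term. Only the factors are ever decomposed. They are about $K$ times smaller than the table, so we can afford to check their decompositions exactly. In particular, we do not need the algorithm for counting ones in a low-rank matrix, which is what limits the rank in~\cite{BHPT20}.

\subsection{Constructing rectangular programs}

\subsubsection*{Warm-up: proofs with small formulas}
Suppose $f(z)$ has a small formula. Then the map $Y\mapsto f\cdot Y$ has a short rectangular program. Multiplying by a literal is a scaling, multiplying by $f_1f_2$ is a composition, and multiplying by $1+f$ costs one more addition. If the PCP had a small formula, we would be done.

\subsubsection*{The actual construction}
We know only that small blocks of the PCP have small linear circuits. This lets us replace a query to the PCP by multiplications by functions that ignore a few coordinates of $z$. A scaling, however, requires a function that ignores half of them.

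We close the gap gradually. Suppose $f$ ignores $s$ coordinates. We place its values on the edges of a graph that is a union of induced matchings. Multiplication by $f$ then becomes a sum of $\poly(m)$ matrix products, in which the same weighted adjacency matrix is applied to many columns. Because $f$ ignores $s$ coordinates, we have time to write down these adjacency matrices and to check small circuits for them. The switch settings of those circuits are new functions, and they ignore at least $25s/24$ coordinates. After logarithmically many rounds, only scalings remain.

The repetition is important. Embedding a general entrywise product into a matrix product in one step, by Behrend's construction, loses a factor $2^{\Theta(\sqrt{\log N})}$. At depths beyond $\sqrt{\log N}$, this is more than the saving $K$ available to us.

\subsection{Related work}

\paragraph{Lower bounds from algorithms.}
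The outline of our proof is due to Williams~\cite{Wil13,Wil14}, as is the idea of grouping several random strings into one test. Alman and Chen~\cite{AC19} and Bhangale et al.~\cite{BHPT20} brought this outline to matrices. We use the PCP of Ben-Sasson and Viola~\cite{BV14}. Chukhin, Gajulapalli, Golovnev and Mihajlin~\cite{CGGM26} recently obtained a different unconditional dichotomy, using sums of squares over the integers.

\paragraph{Other constructions.}
Kumar and Volk~\cite{KV19} construct matrices that need $n^{1+1/(2d)}$ wires at depth $d$. Their construction takes time $\exp(n^{1-\Omega(1/d)})$ and works over large fields. Range avoidance~\cite{Kor21,Li24} gives matrices of nearly maximal complexity if the algorithm may use both randomness and an $\NP$ oracle. Cao, Qi and Wang~\cite{CQW26} show that, over $\F_3$, reducing the rank of the Walsh--Hadamard matrix to $n/2^t$ takes $n\cdot2^{\Theta(\sqrt{t\log n})}$ changes, for $2\le t\le\log n$. The first alternative of Theorem~\ref{thm:dichotomy} is therefore beyond what that matrix can offer. Our proofs do not use~\cite{Ope26,Tom26,CQW26}.

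\paragraph{Borrowed ideas.}
Induced matchings go back to Ruzsa and Szemer\'edi~\cite{RS78}, and their use inside matrix products is familiar from~\cite{CW90}. Our graph is a variant of that of Fischer et al.~\cite{FLN02}, combined with Behrend's convexity argument~\cite{Beh46}. That a product of non-rigid matrices is non-rigid is a standard observation, used for example in~\cite{DL19}.

\subsection{Organization}
\begin{description}
\item[Preliminaries (Section~\ref{sec:prelim}).] We fix the parameters, and define requests and rectangular programs.
\item[From programs to hard matrices (Section~\ref{sec:app}).] We prove the main theorems, assuming the construction of the program.
\item[The construction (Sections~\ref{sec:template}--\ref{sec:final}).] Section~\ref{sec:template} puts linear circuits in an oblivious form. Section~\ref{sec:masks} handles multiplication by a function that ignores a few coordinates. Section~\ref{sec:final} assembles the program.
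\end{description}

\section{Circuits, requests and programs}\label{sec:prelim}

\paragraph{Notation.} Matrices are over $\F_2$, and logarithms are in base $2$. We write $[\varphi]\in\bool$ for the indicator of a condition $\varphi$. Running times refer to random-access machines.

\subsection{Linear circuits}

\begin{definition}[linear circuit]
A linear circuit is a directed acyclic graph with $n$ input nodes, which have no incoming wires, and $n$ designated output nodes. Each non-input node computes the sum of its in-neighbors. The depth is the largest number of wires on a path.
\end{definition}

The next lemma is standard; see~\cite{Val77,Pud94}.

\begin{lemma}\label{lem:pudlak}
Suppose $M$ has a circuit of depth $d$ with $W$ wires, and let $\Delta\ge1$. Then $M$ is the sum of a matrix of rank at most $W/\Delta$ and a matrix with at most $\Delta^d$ ones in each row.
\end{lemma}
\begin{proof}
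Each entry of $M$ is the parity of the number of paths from an input to an output. At most $W/\Delta$ nodes have more than $\Delta$ incoming wires. Group the paths that meet these nodes by the first such node they meet. Each group contributes a matrix of rank at most one. At most $\Delta^d$ of the remaining paths end at any given output.
\end{proof}

\subsection{The hard language and its PCP}

Fix a unary language $L\in\NTIME(2^m)\setminus\NTIME(O(2^m/m))$, which exists by~\cite{Zak83}. Multitape non-deterministic machines simulate non-deterministic random-access machines with polylogarithmic overhead~\cite{GS89}. Hence no non-deterministic random-access machine decides $L$ in time $2^m/m^{\omega(1)}$.

\begin{theorem}[{\cite[Theorem 1.1]{BV14}, applied to $L$}]\label{thm:bv}
Given $1^m$, one can compute in time $\poly(m)$ a verifier that uses $r=m+O(\log m)$ random bits and queries a proof $\pi\colon\bool^r\to\bool$. For large $m$ it has these properties.
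\begin{enumerate}
\item Each bit of each query address is a constant, a random bit, or the negation of a random bit.
\item The decision is a $3$CNF of size $\poly(m)$ in the answers.
\item If $1^m\in L$, some proof is accepted with probability $1$. Otherwise, every proof is accepted with probability at most $1/2$.
\end{enumerate}
\end{theorem}

By adding unused bits we may assume $r\ge m$.

\subsection{Parameters}

Let $C_0$ be a large absolute constant. Let $\lambda=\lambda(m)$ be an integer, computable in time $\poly(m)$, such that for all large $m$,
\begin{equation}\label{eq:lambda}
C_0(\log m)^2\le\lambda\le m/200 .
\end{equation}
Put
\[ g=\log(m/\lambda),\qquad B=2^{\lfloor\lambda/(C_0g)\rfloor},\qquad K=2^{2\lambda}. \]
Choose $\kappa\in\{\lfloor\lambda/10\rfloor-1,\lfloor\lambda/10\rfloor\}$ so that $\mu=r-\kappa$ is even, and put $N=2^{\mu/2}$. We always assume that $m$ is large. Then $B\ge m$ and $2^{0.49m}\le N\le2^{0.51m}$.

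We write $X\lesssim X'$ to mean $X\le B^{O(g)}X'$, where the implied constant does not depend on $C_0$ or $\lambda$. Since $B\ge m$, this notation absorbs all factors $\poly(m,B)$. We choose $C_0$ so large that each of the finitely many factors hidden in this way is at most $2^{\lambda/100}$.

\subsection{Requests}

Our procedures are deterministic, except that they may request help with a matrix they have computed.

\begin{definition}[requests]
Let $M$ be an $n\times n$ matrix, where $n\le2^m$ is a power of two.
\begin{itemize}
\item A \emph{circuit request} for $M$ is allowed if $n\ge2^{\lambda/4}$. A valid answer is a linear circuit for $M$ of depth at most $B$ with at most $Bn$ wires.
\item A \emph{split request} for $M$ is allowed if $n\ge2^{m/3}$. A valid answer is a pair of matrices $P,Q$, of dimensions $n\times\frac n{2K}$ and $\frac n{2K}\times n$, such that each row of $M+PQ$ has at most $4Kn^{1/4}$ ones.
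\end{itemize}
\end{definition}

Every guarantee we state for a procedure holds for all choices of valid answers. Running times include the time to read and check the answers.

\begin{lemma}\label{lem:requests}
Let $n$ be as above.
\begin{enumerate}
\item An answer to a circuit request can be checked in time $\lesssim n^2$.
\item With one circuit request, two matrices whose dimensions are at most $n$ can be multiplied in time $\lesssim n^2$.
\item With one circuit request, an answer to a split request can be checked in time $\lesssim n^2$.
\item If a split request for $M$ has no valid answer, then $M$ is $(n^{5/4},n/2^{3\lambda})$-rigid.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), check the size and depth, and evaluate the circuit on the $n$ unit vectors. For (2), pad both matrices with zeros to size $n\times n$, request a circuit for the left one, and evaluate it on the columns of the right one. For (3), use (2) to compute $PQ$.

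For (4), suppose that $M=M_0+S$, where $M_0$ has rank at most $n/2^{3\lambda}\le n/(4K)$ and $S$ has at most $n^{5/4}$ ones. At most $n/(4K)$ rows of $S$ have more than $4Kn^{1/4}$ ones. Moving these rows into $M_0$ leaves its rank at most $n/(2K)$, which gives a valid answer.
\end{proof}

\subsection{Rectangular programs}

A \emph{table} is a function $Y\colon\bool^\mu\to\F_2$. Its first $\mu/2$ coordinates form the row index, and the rest form the column index. Products of tables with functions are entrywise.

\begin{definition}[rectangular program]
A rectangular program is a sequence of instructions, each producing a new table from earlier ones. An instruction adds two tables, or multiplies a table by a given function of the row index or of the column index, or applies a given permutation to the rows or to the columns of a table. The initial table is all ones, and the last table is the output. A \emph{subprogram} is the same, except that its initial table is an arbitrary input.
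\end{definition}

\begin{definition}[spread]
A program or subprogram has \emph{spread} at most $w$ if the following holds. When one entry of the table produced by one instruction is changed, and the later instructions are executed as usual, at most $w$ entries of the output change.
\end{definition}

An instruction can be written down in time $\lesssim N$. Multiplication by a conjunction of literals takes two instructions, one for the row literals and one for the column literals. Flipping one coordinate of $z$ is a row or column permutation.

\section{From rectangular programs to hard matrices}\label{sec:app}

We first show how to run a long program in about the time it takes to write down one table.

\begin{lemma}\label{lem:run}
Suppose we are given a rectangular program with at most $2^{1.2\lambda}$ instructions and spread $\lesssim N^{1/4}$. Using requests, we can compute in time $\lesssim N^2$ a table that differs from its output in at most $N^2/8$ entries.
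\end{lemma}

\begin{proof}
For each instruction we store an approximation of its table as a product $AC$, where $A$ is $N\times(N/K)$ and $C$ is $(N/K)\times N$. The all-ones table has this form. A scaling or permutation is applied to the rows of $A$ or to the columns of $C$. This takes time $\lesssim N^2/K$ and introduces no error.

\paragraph{Additions.}
Concatenating the factors of the two summands writes their sum as $AC$ with inner dimension $n=2N/K\ge2^{m/3}$. Cut $A$ into $n\times n$ blocks $A_1,\dots,A_{K/2}$, and cut $C$ into $n\times n$ blocks $C_1,\dots,C_{K/2}$. Split requests give
\[ A_a=P_aQ_a+S_a,\qquad C_b=P'_bQ'_b+S'_b , \]
where each row of $S_a$ and of $S'_b$ has at most $4Kn^{1/4}$ ones. The $(a,b)$ block of $AC$ is
\[ A_aC_b=P_a\,(Q_aC_b)+(S_aP'_b)\,Q'_b+S_aS'_b . \]
Define the block matrices
\[
\widehat A=\Big(\ \diag(P_a)_a\ \ \Big|\ \ (S_aP'_b)_{a,b}\ \Big),\qquad
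\widehat C=\begin{pmatrix}(Q_aC_b)_{a,b}\\[2pt] \diag(Q'_b)_b\end{pmatrix}.
\]
Their inner dimension is $2\cdot\frac K2\cdot\frac n{2K}=N/K$, and the $(a,b)$ block of $AC+\widehat A\widehat C$ is $S_aS'_b$. We store $\widehat A,\widehat C$. The number of entries that this changes is at most
\[ N\cdot4Kn^{1/4}\cdot\tfrac K2\cdot4Kn^{1/4}\le2^{6\lambda+3}N^{3/2}. \]

To compute the new factors, stack the matrices $Q_a$ into one $(n/4)\times n$ matrix and multiply it by each $C_b$. Place the matrices $P'_b$ side by side in one $n\times(n/4)$ matrix and multiply each $S_a$ by it. Including the checks of the splits, this is $O(K)$ products of dimension at most $n$. By Lemma~\ref{lem:requests}, an addition takes time $\lesssim Kn^2\lesssim N^2/K$.

\paragraph{Running time.}
There are fewer than $K$ instructions, so together they take time $\lesssim N^2$. At the end we multiply out the two factors of the last table. This is $(K/2)^2$ products of dimension at most $n$, and it also takes time $\lesssim N^2$.

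\paragraph{Error.}
All instructions are linear. The total error is therefore the sum, over the additions, of the error introduced there, propagated through the rest of the exact program. By the bound on the spread, its weight is at most
\[ 2^{1.2\lambda}\cdot2^{6\lambda+3}N^{3/2}\cdot2^{\lambda/100}N^{1/4}\le2^{8\lambda}N^{7/4}. \]
This is at most $N^2/8$, because $8\lambda\le0.04m$ and $N^{1/4}\ge2^{0.12m}$.
\end{proof}

We now describe the program that we will run. Write a proof address as $(\beta,i,j)$, where $i,j\in\bool^\lambda$. For each $\beta\in\bool^{r-2\lambda}$, the \emph{block} $\pi_\beta$ is the $2^\lambda\times2^\lambda$ matrix with entries $\pi(\beta,i,j)$. A \emph{compressed proof} is a list of circuits, one for each block, each of depth at most $B$ with at most $B2^\lambda$ wires. Define the table
\[ \Phi_\pi(z)=\prod_{y\in\bool^\kappa}\big[\text{the verifier accepts $\pi$ on randomness $(y,z)$}\big]. \]
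If $\pi$ is always accepted, then $\Phi_\pi$ is all ones. If $1^m\notin L$, then for every $\pi$ at most half of the entries of $\Phi_\pi$ are ones.

\begin{theorem}[proved in Section~\ref{sec:final}]\label{thm:program}
Given a compressed proof $\pi$, and using circuit requests, we can construct a rectangular program for $\Phi_\pi$ in time $\lesssim2^{m-0.4\lambda}$. It has at most $2^{1.2\lambda}$ instructions and spread $\lesssim N^{1/4}$.
\end{theorem}

Combining this with Lemma~\ref{lem:run} gives our main technical theorem.

\begin{theorem}\label{thm:master}
Let $\lambda$ satisfy \eqref{eq:lambda}. There is an algorithm with an $\NP$ oracle that runs in time $2^{O(m)}$ on input $1^m$, and that outputs a matrix for infinitely many $m$. Every matrix it outputs is $n\times n$ for some $n\le2^m$, and is of one of two kinds:
\begin{enumerate}
\item $n\ge2^{m/3}$, and the matrix is $(n^{5/4},n/2^{3\lambda})$-rigid;
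\item $n\ge2^{\lambda/4}$, and the matrix has no circuit of depth at most $B$ with at most $Bn$ wires.
\end{enumerate}
\end{theorem}

\begin{proof}
On input $1^m$, the algorithm does the following.
\begin{enumerate}
\item Use the oracle to search for a proof $\pi$ that is accepted on all random strings. If there is none, stop.
\item Make a circuit request for each block of $\pi$.
\item Construct the program of Theorem~\ref{thm:program}, and run it as in Lemma~\ref{lem:run}.
\end{enumerate}
Each request is an $\NP$ search problem of size $2^{O(m)}$, and the algorithm solves it with the oracle. If a request has no valid answer, the algorithm outputs the matrix of that request and stops. The total time is $2^{O(m)}$. By Lemma~\ref{lem:requests}(4), an output is of one of the two stated kinds.

Suppose there is an output for only finitely many $m$. Consider the following non-deterministic algorithm for $L$. It guesses a compressed proof, which defines some $\pi$. It then performs Step~3, guessing the answer to each request and rejecting if a check fails. It accepts if at least $3/4$ of the entries of the resulting table are ones.

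If $1^m\notin L$, then on every path that passes the checks, the fraction of ones is at most $1/2+1/8$. So the algorithm rejects. If $1^m\in L$ and $m$ is large, the oracle algorithm finds a valid answer to every request. Guessing these same answers gives a fraction of ones of at least $7/8$. So the algorithm accepts.

Guessing the compressed proof takes time $\lesssim2^{r-\lambda}$. Constructing the program takes time $\lesssim2^{m-0.4\lambda}$. Running it takes time $\lesssim N^2\lesssim2^{m-\lambda/10}$. The total is at most $2^{m-\lambda/20}$, which is $2^m/m^{\omega(1)}$ by \eqref{eq:lambda}. After hard-wiring finitely many inputs, this contradicts the choice of $L$.
\end{proof}

\begin{corollary}\label{cor:tradeoff}
There is an absolute constant $c>0$ with the following property. Let $d=d(m)$ be computable in time $\poly(m)$, with $2\le d\le cm/(\log m)^2$ for large $m$. Then an algorithm with an $\NP$ oracle runs in time $2^{O(m)}$ and, for infinitely many $m$, outputs an $n\times n$ matrix with $2^{cm/d}\le n\le2^m$. Every linear circuit of depth at most $d$ for this matrix has more than
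\[ n\cdot2^{cm/(d\log d)}\ \ge\ n^{1+c/(d\log d)} \]
wires.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:master} with $\lambda=\lfloor m/(200d)\rfloor$, which satisfies \eqref{eq:lambda} if $c$ is small. Then $g=O(\log d)$. For small $c$ we have $B\ge2^{cm/(d\log d)}$ and $\lambda/4\ge cm/d$.

Suppose an output matrix has a circuit of depth at most $d$ with at most $Bn$ wires. Since $d\le m\le B$, it is not of the second kind, so $n\ge2^{m/3}$. Apply Lemma~\ref{lem:pudlak} with $\Delta=B2^{3\lambda}\le2^{4\lambda}$. The matrix is then a matrix of rank at most $n/2^{3\lambda}$ plus one with at most
\[ 2^{4\lambda d}\le2^{m/50}\le n^{1/4} \]
ones in each row. So it is not of the first kind either, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:deep} and~\ref{thm:dichotomy}]
In each case, the dimension $n$ of an output tends to infinity with $m$, and $m$ lies between $\log n$ and a bound $m^*(n)$ given below. On input $1^n$, we try every $m$ in this range and return the first suitable output of dimension $n$, if there is one. This takes time $2^{O(m^*(n))}$.

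For Theorem~\ref{thm:main}, apply Corollary~\ref{cor:tradeoff} with $d=\lceil m^{1-\eps}\rceil$. Then $m^*(n)=O((\log n)^{1/\eps})$. Since $m\ge\log n$, we have $d\ge(\log n)^{1-\eps}$ and
\[ m/(d\log d)=\Omega(m^\eps/\log m)=\Omega((\log n)^\eps/\log\log n). \]

For Theorem~\ref{thm:deep}, take $d=\lfloor m/(\log m)^3\rfloor$. Then $\log n\ge c(\log m)^3$, so $m^*(n)=2^{O((\log n)^{1/3})}=n^{o(1)}$. Also $d\ge\lfloor\log n/(\log\log n)^3\rfloor$, and $m/(d\log d)\ge(\log m)^2\ge(\log\log n)^2$.

For Theorem~\ref{thm:dichotomy}, apply Theorem~\ref{thm:master} with $\lambda=\lfloor m^\eps/9\rfloor$. One of the two kinds of output occurs infinitely often, and we keep only outputs of that kind. For the first kind, $m^*(n)=3\log n$ and $3\lambda\le(m/3)^\eps\le(\log n)^\eps$. For the second kind, $m^*(n)=O((\log n)^{1/\eps})$ and $B=2^{\Omega(m^\eps/\log m)}\ge2^{(\log n)^{\eps/2}}$.
\end{proof}

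\begin{remark}
The bound on the depth is used only through Lemma~\ref{lem:pudlak}. The same proof applies to any class of circuits of depth at most $B$ with at most $Bn$ wires whose matrices are not $(n^{5/4},n/2^{3\lambda})$-rigid. The running time is superpolynomial because the hard matrix may turn up at a dimension as small as $2^{\lambda/4}$.
\end{remark}

\section{An oblivious form for linear circuits}\label{sec:template}

We will need to run many different circuits at once, using one sequence of instructions. For this we move all the information about a circuit into coefficient vectors.

\begin{definition}[template]
An $\ell$-\emph{template} is a straight-line program on vectors indexed by $\bool^\ell$, with one input vector and one output vector. Its $\tau$-th step does one of three things: it adds two earlier vectors; it replaces an earlier vector $y$ by $x\mapsto y(x\oplus e_i)$ for a fixed $i$; or it multiplies an earlier vector entrywise by a \emph{coefficient vector} $c_\tau$. The coefficient vectors are not part of the template.
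\end{definition}

\begin{lemma}\label{lem:template}
For each $\ell\le m$ there is an $\ell$-template with $B^{O(1)}$ steps, constructible in time $B^{O(1)}$, with the following property. Given a circuit of depth at most $B$ with at most $B2^\ell$ wires, we can compute in time $\lesssim2^\ell$ coefficient vectors with which the template computes the same matrix as the circuit.
\end{lemma}

\begin{proof}
Let $n=2^\ell$. We begin with permutations, using the Bene\v{s} network~\cite{Ben65,Wak68}. Every permutation of $\bool^\ell$ is a composition of $2\ell-1$ stages. Each stage exchanges some of the pairs $\{x,x\oplus e_i\}$ and fixes all other points, where $i$ runs through $1,\dots,\ell,\dots,1$. The stages can be found in time $n\cdot\poly(\ell)$. If $c$ is the indicator of the points that a stage moves, then the stage maps a vector $y$ to
\[ x\mapsto y(x)+c(x)\big(y(x)+y(x\oplus e_i)\big). \]
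So one template with $O(\ell)$ steps computes every permutation matrix.

Next, consider an $n\times n$ matrix with at most two ones in each row and column. Its bipartite graph is a union of paths and even cycles, so it splits into two matchings. Each matching is a diagonal matrix times a permutation matrix. So one template with $O(\ell)$ steps computes every such matrix.

Now take a circuit. Attach a new node to each output, and make these the outputs. Delete the isolated non-input nodes. Use balanced binary trees to make every in-degree and out-degree at most two. The result has at most $Gn$ nodes and depth at most $D$, where $G=O(B)$ and $D=O(B\log(Bn))$ depend only on $B$ and $\ell$. Pad with isolated nodes, and arrange the nodes in $G$ groups of size $n$. Let the first group be the inputs and the second group the outputs.

Let $E$ be the matrix whose $(u,u')$ entry indicates a wire from $u'$ to $u$. Let $y_0$ be the input vector, padded with zeros. Since $E^{D+1}=0$, the iteration $y_{t+1}=y_0+Ey_t$ gives the values of all nodes after $D$ steps. Each step applies the $G^2$ blocks of $E$, and each block has at most two ones in each row and column. The whole template therefore has $O(DG^2\ell)=B^{O(1)}$ steps.
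\end{proof}

\section{Multiplying by a function that ignores a few coordinates}\label{sec:masks}

Call a function on $\bool^\mu$ an \emph{$s$-mask} if it does not depend on the last $s$ coordinates. It is given by a list of $2^{\mu-s}$ values. If $s\ge\mu/2$, multiplication by an $s$-mask is a single scaling.

Let $h=2^\eta$ be the least power of two that is at least $m$, and put $q=h^3$. A \emph{fiber} is a maximal set of points of $\bool^\mu$ that agree outside the first $\ell^*=\lfloor\mu/8\rfloor+3\eta$ coordinates. A fiber has $2^{\ell^*}\lesssim N^{1/4}$ points. Call an instruction \emph{local} if it is an addition, a scaling, or a row permutation that maps every fiber to itself.

\subsection{One round}

\begin{lemma}\label{lem:round}
Let $f$ be an $s$-mask, where $\lambda\le s<\mu/2$. Using circuit requests, we can construct in time $\lesssim2^{\mu-3s/4}$ a sequence of $B^{O(1)}$ operations that maps every table $Y$ to $f\cdot Y$. Each operation is either a local instruction or a multiplication by an explicitly given $s'$-mask, where $s'\ge25s/24$.
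\end{lemma}

\begin{proof}
Let $a=\lfloor s/(12\eta)\rfloor$ and $\ell=3\eta(a+1)$. Then $1\le a\le h$, and
\[ s/24\le\eta a\le s/12,\qquad s/4<\ell\le s/4+3\eta . \]
In particular $\ell\le\ell^*$ and $\ell+\eta a<\mu/2<\mu-s$. Split the coordinates, in order, as $z=(x,b,v,u)$, where:
\begin{itemize}
\item $x$ is the first $\ell$ bits, read as $(x_0,\dots,x_a)\in\Z_q^{a+1}$;
\item $u$ is the last $s$ bits;
\item $v$ is the $\eta a$ bits before $u$, read as $(v_1,\dots,v_a)\in\{0,\dots,h-1\}^a$;
\item $b$ is the remaining bits.
\end{itemize}
Thus $f=f(x,b,v)$, and $x$ is part of the row index.

\paragraph{The induced matchings.}
For each $v$, define a shift and a coloring of $\Z_q^{a+1}$ by
\[ \sigma(v)=\Big(\sum_{t=1}^av_t^2,\ v_1,\dots,v_a\Big),\qquad
\chi_v(x)=2\sum_{t=1}^av_tx_t-x_0\ \in\Z_q . \]
For any $v,v'$ and $x$, expanding gives
\begin{equation}\label{eq:color}
\chi_v\big(x+\sigma(v)-\sigma(v')\big)-\chi_v(x)=\sum_{t=1}^a(v_t-v'_t)^2 .
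\end{equation}
If $v\ne v'$, the right side is an integer between $1$ and $a(h-1)^2<q$. It is therefore nonzero in $\Z_q$.

For each $b$, let $F_b$ be the $2^\ell\times2^\ell$ matrix that has the entry $f(x,b,v)$ in row $x+\sigma(v)$ and column $x$, for all $x$ and $v$, and has zeros elsewhere. This is well defined because $\sigma$ is injective. Define three linear operators on tables, the last one for each $c\in\Z_q$:
\begin{align*}
(\mathcal FY)(x,b,v,u)&=\sum_{x'}F_b[x,x']\,Y(x',b,v,u),\\
(\mathcal TY)(x,b,v,u)&=Y(x+\sigma(v),b,v,u),\\
(\Pi_cY)(x,b,v,u)&=[\chi_v(x)=c]\cdot Y(x,b,v,u).
\end{align*}

\begin{claim}\label{clm:identity}
For every table $Y$, we have $f\cdot Y=\sum_{c\in\Z_q}\Pi_c\,\mathcal T\mathcal F\,\Pi_cY$.
\end{claim}
\begin{proof}
Evaluate the right side at $(x,b,v,u)$. Only the term $c=\chi_v(x)$ contributes. Writing $x^{v'}=x+\sigma(v)-\sigma(v')$, that term equals
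\[ \sum_{v'}f(x^{v'},b,v')\cdot[\chi_v(x^{v'})=\chi_v(x)]\cdot Y(x^{v'},b,v,u). \]
By \eqref{eq:color}, the indicator vanishes unless $v'=v$. In that case $x^{v'}=x$.
\end{proof}

It remains to implement the three operators.

\paragraph{The operators $\mathcal T$ and $\Pi_c$.}
To apply $\mathcal T$, treat $t=1,\dots,a$ in turn. Replace $Y$ by $\sum_{\alpha=0}^{h-1}[v_t=\alpha]\cdot Y^{(\alpha)}$, where $Y^{(\alpha)}$ is $Y$ evaluated with $x_0+\alpha^2$ in place of $x_0$ and $x_t+\alpha$ in place of $x_t$. Each $Y^{(\alpha)}$ is obtained by a local row permutation.

To apply $\Pi_c$, compute the following tables for all $e\in\Z_q$ and $t=1,\dots,a$:
\[ Y_{0,e}=[-x_0=e]\cdot Y,\qquad
Y_{t,e}=\sum_{\alpha=0}^{h-1}\sum_{\xi\in\Z_q}[v_t=\alpha][x_t=\xi]\cdot Y_{t-1,\,e-2\alpha\xi}. \]
By induction, $Y_{t,e}=[2\sum_{i\le t}v_ix_i-x_0=e]\cdot Y$. Hence $Y_{a,c}=\Pi_cY$. All the indicators used in these steps are conjunctions of literals. So both operators take $\poly(m)$ local instructions.

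\paragraph{The operator $\mathcal F$.}
For each $b$, write down $F_b$ and request a circuit for it. This is allowed because $\ell>s/4\ge\lambda/4$. Lemma~\ref{lem:template} gives coefficient vectors $c^b_\tau$, for a template that does not depend on $b$.

Run this template on all the vectors $Y(\cdot,b,v,u)$ at once. An addition of vectors becomes an addition of tables. A flip of a bit of $x$ becomes a local row permutation. A multiplication by $c_\tau$ becomes a multiplication by the function
\[ z\mapsto c^b_\tau(x). \]
This function depends on neither $v$ nor $u$. It is therefore an $s'$-mask with $s'=s+\eta a\ge25s/24$.

\paragraph{Cost.}
Claim~\ref{clm:identity} has $q=\poly(m)$ terms, so there are $B^{O(1)}$ operations in all. There are at most $2^{\mu-s-\ell}$ values of $b$, and each takes time $\lesssim2^{2\ell}$. The total is $\lesssim2^{\mu-s+\ell}\lesssim2^{\mu-3s/4}$. This also covers the time to write down the operations, since $2^{\mu-3s/4}\ge N$.
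\end{proof}

\subsection{Iterating}

\begin{lemma}\label{lem:mask}
Let $\lambda\le s\le2\lambda$. Let $f$ depend on a given set of $\mu-s$ coordinates, and be given by its $2^{\mu-s}$ values. Using circuit requests, we can construct in time $\lesssim2^{\mu-3s/4}$ a subprogram that maps $Y$ to $f\cdot Y$. It has $B^{O(g)}$ instructions and spread $\lesssim N^{1/4}$.
\end{lemma}

\begin{proof}
First suppose that $f$ is an $s$-mask. Apply Lemma~\ref{lem:round} to $f$, and then recursively to each mask that it produces. Stop when a mask ignores at least the last $\mu/2$ coordinates, since multiplying by it is then a scaling.

The number of ignored coordinates starts at $\lambda$ or more, and grows by a factor of at least $25/24$ in each round. So the recursion has depth $O(\log(m/\lambda))=O(g)$. Each call makes $B^{O(1)}$ further calls. Hence there are $B^{O(g)}$ calls and instructions in all, and each costs time $\lesssim2^{\mu-3s/4}$. Every instruction is local, so a change to one entry affects only its own fiber. The spread is at most $2^{\ell^*}\lesssim N^{1/4}$.

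For general $f$, use at most $\mu$ swaps of coordinates to move the ignored coordinates to the end. Multiply by the resulting $s$-mask, and then undo the swaps. The swap of coordinates $i$ and $i'$ maps $Y$ to
\[ z\mapsto\sum_{\alpha,\alpha'\in\bool}[z_i=\alpha][z_{i'}=\alpha']\cdot Y\big(z\oplus(\alpha\oplus\alpha')(e_i\oplus e_{i'})\big). \]
This takes $O(1)$ instructions, arranged so that each intermediate table is used once. A change inside a swap therefore changes at most one entry of that swap's output. When executed exactly, neither a swap nor the multiplication by the mask increases the number of changed entries. So the bound on the spread still holds.
\end{proof}

\section{Assembling the program}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:program}]
Apply Lemma~\ref{lem:template}, with $\ell=\lambda$, to the circuit of each block $\pi_\beta$. This gives one template and coefficient vectors $c^\beta_\tau$, in total time $\lesssim2^{r-\lambda}$. Put $s=2\lambda-\kappa$, so that $1.9\lambda\le s\le2\lambda$ and $\mu-s=r-2\lambda$.

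\paragraph{One query.}
Fix $y\in\bool^\kappa$ and one query of the verifier. On randomness $(y,z)$, let its address be $(\beta(z),i(z),j(z))$, and let $\psi(z)$ be the answer. We show how to map a table $Y$ to $\psi\cdot Y$.

Form the $2^\lambda$ tables $Y_x=[j(z)=x]\cdot Y$, for $x\in\bool^\lambda$. By Theorem~\ref{thm:bv}, each of these indicators is a conjunction of literals or a constant. At each point $z$, the vector $(Y_x(z))_x$ is $Y(z)$ times the unit vector $e_{j(z)}$.

Now run the template on this vector of tables. Additions are done componentwise, and a flip only renames the components. At a multiplication step $\tau$, multiply component $x$ by the function
\[ f_{\tau,x}(z)=c^{\beta(z)}_\tau(x). \]
At each $z$, the resulting vector $(Y'_x(z))_x$ equals $Y(z)\cdot\pi_{\beta(z)}e_{j(z)}$. Therefore
\[ \sum_{x\in\bool^\lambda}[i(z)=x]\cdot Y'_x=\psi\cdot Y . \]

Each of the $r-2\lambda$ bits of $\beta(z)$ depends on at most one coordinate of $z$. So $f_{\tau,x}$ depends on a known set of at most $\mu-s$ coordinates, and its values can be listed in time $\lesssim2^{\mu-s}$. We multiply by it using Lemma~\ref{lem:mask}. In total, one query takes $\lesssim2^\lambda$ uses of that lemma and $\lesssim2^\lambda$ other instructions.

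\paragraph{The whole verifier.}
Since $(1+\psi)Y=Y+\psi Y$, we can multiply by any literal in the answers. For a clause with literals $\psi_1,\psi_2,\psi_3$, we replace $Y$ by
\[ Y+(1+\psi_1)(1+\psi_2)(1+\psi_3)\,Y , \]
which is $Y$ times the value of the clause. Start from the all-ones table, and do this for every clause and every $y\in\bool^\kappa$. The output is $\Phi_\pi$.

\paragraph{Length and time.}
The program has $\lesssim2^{\kappa+\lambda}\le2^{1.1\lambda}$ instructions, and hence at most $2^{1.2\lambda}$. The time to construct it is
\[ \lesssim2^{r-\lambda}+2^{\kappa+\lambda}\cdot2^{\mu-3s/4}=2^{r-\lambda}+2^{r+\lambda-3s/4}\lesssim2^{m-0.4\lambda}, \]
because $3s/4\ge1.425\lambda$.

\paragraph{Spread.}
The program is made of additions, scalings, and subprograms from Lemma~\ref{lem:mask}. The intermediate tables of a subprogram are not used outside it. When executed exactly, each of these pieces acts pointwise: its output at $z$ depends only on its inputs at $z$. A change to one entry inside a piece changes the output of that piece on a set of $\lesssim N^{1/4}$ points. The outputs of all later pieces can then change only on that set. So the program has spread $\lesssim N^{1/4}$.
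\end{proof}

{\small
\begin{thebibliography}{CGGM26}

\bibitem[AC19]{AC19} J.~Alman and L.~Chen. Efficient construction of rigid matrices using an NP oracle. In \emph{FOCS}, 2019.

\bibitem[Beh46]{Beh46} F.~A.~Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA}, 32, 1946.

\bibitem[Ben65]{Ben65} V.~E.~Bene\v{s}. \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}. Academic Press, 1965.

\bibitem[BHPT20]{BHPT20} A.~Bhangale, P.~Harsha, O.~Paradise and A.~Tal. Rigid matrices from rectangular PCPs. In \emph{FOCS}, 2020.

\bibitem[BV14]{BV14} E.~Ben-Sasson and E.~Viola. Short PCPs with projection queries. In \emph{ICALP}, 2014. ECCC TR14-017.

\bibitem[CGGM26]{CGGM26} N.~Chukhin, K.~Gajulapalli, A.~Golovnev and I.~Mihajlin. A little derandomization goes a long way: unconditional circuit lower bounds using low-degree PIT. arXiv:2611.07972, 2026.

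\bibitem[CQW26]{CQW26} Y.~Cao, H.~Qi and H.~Wang. Separating $\mathsf{PH}^{\mathrm{cc}}$ from $\mathsf{PSPACE}^{\mathrm{cc}}$ via Walsh--Hadamard rigidity. arXiv:2612.21418, 2026.

\bibitem[CW90]{CW90} D.~Coppersmith and S.~Winograd. Matrix multiplication via arithmetic progressions. \emph{J. Symbolic Comput.}, 9, 1990.

\bibitem[DL19]{DL19} Z.~Dvir and A.~Liu. Fourier and circulant matrices are not rigid. In \emph{CCC}, 2019.

\bibitem[FLN+02]{FLN02} E.~Fischer, E.~Lehman, I.~Newman, S.~Raskhodnikova, R.~Rubinfeld and A.~Samorodnitsky. Monotonicity testing over general poset domains. In \emph{STOC}, 2002.

\bibitem[GS89]{GS89} Y.~Gurevich and S.~Shelah. Nearly linear time. In \emph{Logic at Botik}, 1989.

\bibitem[Kor21]{Kor21} O.~Korten. The hardest explicit construction. In \emph{FOCS}, 2021.

\bibitem[KV19]{KV19} M.~Kumar and B.~L.~Volk. Lower bounds for matrix factorization. arXiv:1904.01182, 2019.

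\bibitem[Li24]{Li24} Z.~Li. Symmetric exponential time requires near-maximum circuit size: simplified, truly uniform. In \emph{STOC}, 2024.

\bibitem[Ope26]{Ope26} OpenAI. Euclidean geometry in the asymptotic spectrum of tensors, and a companion preprint on linear circuits, 2026. Cited as stated in \cite{Tom26,CQW26}.

\bibitem[Pud94]{Pud94} P.~Pudl\'ak. Communication in bounded depth circuits. \emph{Combinatorica}, 14, 1994.

\bibitem[RS78]{RS78} I.~Z.~Ruzsa and E.~Szemer\'edi. Triple systems with no six points carrying three triangles. \emph{Colloq. Math. Soc. J\'anos Bolyai}, 18, 1978.

\bibitem[Tom26]{Tom26} T.~S.~Tomar. Lower bounds for inner product and Kronecker powers: composite moduli, threshold gates, and linear circuits of every depth. arXiv:2612.00720, 2026.

\bibitem[Val77]{Val77} L.~G.~Valiant. Graph-theoretic arguments in low-level complexity. In \emph{MFCS}, 1977.

\bibitem[Wak68]{Wak68} A.~Waksman. A permutation network. \emph{J. ACM}, 15, 1968.

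\bibitem[Wil13]{Wil13} R.~Williams. Improving exhaustive search implies superpolynomial lower bounds. \emph{SIAM J. Comput.}, 42, 2013.

\bibitem[Wil14]{Wil14} R.~Williams. Nonuniform ACC circuit lower bounds. \emph{J. ACM}, 61, 2014.

\bibitem[Zak83]{Zak83} S.~\v{Z}\'ak. A Turing machine time hierarchy. \emph{Theoret. Comput. Sci.}, 26, 1983.

\end{thebibliography}
}

\end{document}
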